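\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{theoremA}{Theorem}
\renewcommand*{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ip}[2]{\langle\nabla #1,\nabla #2\rangle}

\begin{document}

\title[Calder\'on--Zygmund inequalities and volumes of balls]{Calder\'on--Zygmund inequalities and the volume of small balls under Ricci lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

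\begin{abstract}
On a complete manifold with Ricci curvature bounded from below, the $L^p$ Calder\'on--Zygmund inequality may fail for $p>2$, and is known to hold if the injectivity radius is positive. We prove that it always holds up to one first order term, weighted by a maximal function of the volume deficit of small balls. If small balls have uniformly almost Euclidean volume, this leads to a necessary and sufficient condition for the inequality when $p$ exceeds the dimension, and determines the critical exponent in general. A deficit of order $r^\alpha$ gives the inequality for $p<(2-\alpha)/(1-\alpha)$, and this threshold is sharp. On non-collapsed manifolds with bounded Ricci curvature we obtain the inequality for $p<4$, and for all $p$ in dimension four. The last statement is false in every higher dimension.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with second order $L^p$ estimates for the Poisson equation on manifolds whose Ricci curvature is bounded from below. We show that their validity for $p>2$ is governed by the volume of small balls. The results are stated in Section~\ref{s: main}; here we describe their background.

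\smallskip
In $\rr^n$ the theory of singular integrals gives $\|\nabla^2u\|_p\le C\|\Delta u\|_p$ for all test functions and all $1<p<\infty$. On a complete $n$ dimensional Riemannian manifold $M$ one asks, following G\"uneysu and Pigola \cite{GP}, whether
\begin{equation}\tag{CZ$(p)$}\label{CZ}
\|\nabla^2u\|_p\le C\,\big[\|u\|_p+\|\Delta u\|_p\big]\qquad\forall u\in C_c^\infty(M).
\end{equation}
This amounts to the $L^p$ boundedness of the local Riesz transform $\mathscr R^2_\tau=\nabla^2(\tau-\Delta)^{-1}$, $\tau>0$; see \cite[Proposition~2.4]{MMPV}, and \cite{Pi} for a survey.

A lower Ricci bound implies \ref{CZ} for $p=2$ by Bochner's formula, and for $1<p<2$ by a theorem of Cao, Cheng and Thalmaier \cite{CCT}. For $p>2$ even nonnegative sectional curvature is not enough \cite{DZ,MV,HMRV}. Marini, Meda, Pigola and Veronelli \cite[Theorem~D]{MMPV} proved that a lower Ricci bound and a positive injectivity radius imply \ref{CZ} for every $p$. Honda and Zhang \cite{HZ} have extended this theorem to RCD spaces, still with positive injectivity radius. The results which dispense with the injectivity radius involve the full curvature tensor: Kato conditions on the curvature and on $\nabla\ric$ in \cite[Theorem~1.2]{CCT}, and bounded sectional curvature in \cite{Pi} (for large $p$) and in the recent work of Han and Wang \cite{HW} (for all $p$).

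\smallskip
The argument in \cite{MMPV} needs harmonic charts of uniform size in which the metric is bounded in $W^{1,q}$, with $q>\max(n,p)$. We assume no such charts. Instead, we measure the singularity of $M$ near $x$ by
\[
\cD(x)=\sup_{0<r\le1}\ \frac1r\Big(1-\frac{\operatorname{vol}B_r(x)}{\omega_nr^n}\Big)_+,
\]
where $\omega_n$ is the volume of the Euclidean unit ball. Under a lower Ricci bound our results are as follows.
\begin{enumerate}
\item \ref{CZ} holds for every $p$, with no further hypothesis, once $\|\cD\,\nabla u\|_p$ is added to its right hand side.
\item A Morrey bound on $\cD$ removes the extra term. If small balls have uniformly almost Euclidean volume, then such a bound is also necessary, with no loss in the exponent when $p>n$.
\item If $\operatorname{vol}B_r(x)\ge\omega_nr^n(1-Ar^\alpha)$, then \ref{CZ} holds for $p<(2-\alpha)/(1-\alpha)$, and it may fail above this value. A positive injectivity radius implies this hypothesis for every $\alpha<1$.
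\item If the Ricci curvature is also bounded from above and $M$ is non-collapsed, then \ref{CZ} holds for $p<4$, and for every $p$ when $n=4$.
\item In (1), and in the sufficiency part of (2), volumes may be computed in local universal covers. This includes the case of bounded sectional curvature.
\end{enumerate}
The closest predecessor of (4) is due to Cheeger and Naber \cite{CN}, who derived $L^q$ bounds, $q<4$, for the Hessian of harmonic functions from their codimension four theorem. The decay of $r^{-1}(1-\operatorname{vol}B_r/\omega_nr^n)$ was studied by Bru\`e, Mondino and Semola \cite{BMS}, who bound this quantity by the Hessian of harmonic almost splitting maps. Our main estimate goes in the opposite direction.

Its proof rests on the following observation. On a ball with volume deficit $\theta$, harmonic coordinates have Hessian of size $\sqrt\theta$ in $L^2$, which is too large for our purposes. However, in these coordinates the components of the Hessian of a harmonic function are themselves harmonic up to a quadratic error in $L^1$. This makes the final estimate linear in $\theta$.

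\smallskip
Section~\ref{s: local} collects standard local estimates. The observation above is made precise in Section~\ref{s: harmonic}, and (1) is deduced from it in Section~\ref{s: weighted}. Sections~\ref{s: integral}--\ref{s: covers} contain the positive results in (2)--(5), in this order. The counterexamples are in Section~\ref{s: counterex}.

\section{Assumptions and main results}\label{s: main}

In what follows $M=(M,g)$ is a smooth, connected, complete, non-compact Riemannian manifold without boundary, of dimension $n\ge2$, and
\[
\ric\ge-K\qquad\text{for some }K>0 .
\]
We write $|E|$ for the volume of a set and $\fint_E$ for the average over it. The letters $C$ and $c$ stand for positive constants which depend only on the parameters of the statement under consideration.

\begin{definition}
The volume deficit and its maximal function are
\[
\delta(x,r):=\Big(1-\frac{|B_r(x)|}{\omega_nr^n}\Big)_+,\qquad \cD(x):=\sup_{0<r\le1}\frac{\delta(x,r)}r .
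\]
For $1<q<\infty$ we set
\[
[\cD]_q:=\sup_{x\in M,\ 0<r\le1}\ r\,\Big(\fint_{B_r(x)}\cD^q\Big)^{1/q}.
\]
\end{definition}

The function $\cD$ is lower semicontinuous and locally bounded. If $q\ge n$, then by volume comparison $[\cD]_q$ is finite if and only if $\sup_x\fint_{B_1(x)}\cD^q$ is. Our main result is the following.

\begin{theoremA}\label{A}
For every $1<p<\infty$ there exists $C=C(n,p,K)$ such that
\[
\|\nabla^2u\|_p\le C\,\big[\|u\|_p+\|\Delta u\|_p+\|\cD\,\nabla u\|_p\big]\qquad\forall u\in C_c^\infty(M).
\]
\end{theoremA}

The next theorem says when the last term can be dropped.

\begin{theoremA}\label{B}
{\rm(i)} If $[\cD]_q<\infty$, then \ref{CZ} holds for $1<p<q$, and also for $p=q$ if $q>n$.

{\rm(ii)} Suppose that
\begin{equation}\label{AE}
\lim_{r\to0}\ \sup_{x\in M}\delta(x,r)=0 .
\end{equation}
If \ref{CZ} holds, then $[\cD]_q<\infty$ for $1<q<p$, and also for $q=p$ if $p>n$.
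\end{theoremA}

Thus, under \eqref{AE}, the supremum of the exponents for which \ref{CZ} holds equals $\sup\{q:[\cD]_q<\infty\}$, and for $p>n$
\[
\text{\ref{CZ} holds}\quad\Longleftrightarrow\quad\sup_{x\in M}\fint_{B_1(x)}\cD^p<\infty .
\]
A rate in \eqref{AE} yields an explicit range of exponents.

\begin{theoremA}\label{C}
Let $0<\alpha<1$ and $A>0$. If $\delta(x,r)\le Ar^\alpha$ for all $x\in M$ and $0<r\le1$, then \ref{CZ} holds for
\[
1<p<p_\alpha:=\frac{2-\alpha}{1-\alpha}.
\]
\end{theoremA}

\begin{remark}
Suppose that the injectivity radius of $M$ is positive. By \cite{AC}, for every $\alpha<1$ there are charts of uniform size in which $g$ and $g^{-1}$ are bounded in $C^{0,\alpha}$. After a linear change of variables, $|g_{ij}-\delta_{ij}|\le Cr^\alpha$ on $B_r(x)$ for small $r$, so that $\delta(x,r)\le Cr^\alpha$. Since $p_\alpha\to\infty$ as $\alpha\to1$, Theorem~\ref{C} contains \cite[Theorem~D]{MMPV} for pointwise Ricci bounds. The integral Ricci bounds also considered in \cite{MMPV} are not treated here.
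\end{remark}

Under two-sided Ricci bounds no condition like \eqref{AE} is needed.

\begin{theoremA}\label{D}
Suppose that $|\ric|\le K$ and that $|B_1(x)|\ge v>0$ for all $x\in M$. Then \ref{CZ} holds, with $C=C(n,p,K,v)$, for $1<p<4$. If $n=4$, it holds for every $1<p<\infty$.
\end{theoremA}

In particular, in dimension four all the Calder\'on--Zygmund constants stay bounded along orbifold degenerations, although the curvature blows up and the harmonic radius tends to zero.

To deal with collapsed manifolds, fix $0<\rho\le1$. For $r\le\rho$ let $\widetilde\delta(x,r)$ be the volume deficit of the ball of radius $r$ centred at a lift of $x$ in the universal cover of $B_{10\rho}(x)$. Set $\widetilde\cD_\rho(x):=\sup_{0<r\le\rho}\widetilde\delta(x,r)/r$. Clearly $\widetilde\cD_\rho\le\cD$.

\begin{theoremA}\label{E}
Theorems~\ref{A} and~\ref{B}\,{\rm(i)} remain true, with constants depending also on $\rho$, if $\cD$ is replaced by any measurable function $W\ge\widetilde\cD_\rho$.
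\end{theoremA}

\begin{remark}
If the sectional curvature is bounded and $\rho$ is small, then the injectivity radius of these covers at the lifts of $x$ has a uniform lower bound, as a consequence of \cite{CFG}. By G\"unther's volume comparison $\widetilde\cD_\rho$ is bounded. Hence Theorem~\ref{E} contains the Calder\'on--Zygmund inequality \cite[Theorem~1.5]{HW}.
\end{remark}

Our last result shows to what extent Theorems~\ref{C} and~\ref{D} are optimal.

\begin{theoremA}\label{F}
{\rm(i)} For every $n\ge2$ and $0<\alpha<1$ there is a manifold as in Theorem~\ref{C} on which \ref{CZ} fails for all $p>p_\alpha$.

{\rm(ii)} For every $n\ge5$ there is a manifold as in Theorem~\ref{D} on which \ref{CZ} fails for all $p\ge8$.

{\rm(iii)} For every $n\ge4$ there is a complete manifold with bounded Ricci curvature on which \ref{CZ} fails for all $p>3$.
\end{theoremA}

\begin{remark}
On the manifolds in (i) and (ii), \ref{CZ} holds for some $p>2$ but not for all. So they satisfy none of the hypotheses of \cite[Theorem~D]{MMPV}, \cite[Theorem~1.2]{CCT} and \cite[Theorem~1.5]{HW}, each of which concerns all $p>2$ at once. We do not decide the endpoint $p=p_\alpha$ in Theorem~\ref{C}, nor the range $4\le p<8$ in Theorem~\ref{D} when $n\ge5$.
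\end{remark}

\section{Local estimates under Ricci lower bounds}\label{s: local}

Let $B=B_r(x)$ and $B'=B_{r'}(x)$, with $r'<r$. In this section constants depend on $n$, on $r'/r$, and on upper bounds for $K$ and $r$.

By the Bishop--Gromov theorem the volume is uniformly locally doubling. Hence the uncentred maximal operator $\cM$ over balls of radius at most $2$ is of weak type $(1,1)$ and bounded on $L^p$ for $p>1$. We shall use the Poincar\'e inequality on balls, in $L^1$ and in $L^2$, and the Sobolev inequality
\begin{equation}\label{sob}
\Big(\fint_B|w|^{2\chi}\Big)^{1/\chi}\le Cr^2\fint_B|\nabla w|^2\qquad\forall w\in W^{1,2}_0(B),
\end{equation}
where $\chi=\chi(n)>1$. Summing the Poincar\'e inequality over dyadic radii gives, for locally Lipschitz $f$,
\begin{equation}\label{tele}
\fint_B|f-f(x)|\le C\sum_{j\ge0}2^{-j}r\fint_{B_{2^{-j}r}(x)}|\nabla f| .
\end{equation}
If $f\ge0$ and $\Delta f\ge-Cr^{-2}f$ weakly in $B$, then the mean value inequality $\sup_{B'}f\le C\fint_Bf$ holds. Combined with the Cheng--Yau gradient estimate and the Poincar\'e inequality, it shows that every harmonic function $h$ on $B$ satisfies
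\begin{equation}\label{mv}
\sup_{B'}\big(|h|+r|\nabla h|\big)\le C\fint_B|h|,\qquad\sup_{B'}|\nabla h|\le C\fint_B|\nabla h| .
\end{equation}
For all these facts see \cite{Bu,Li,SC}. By \cite{CC1} there is a cut-off function $\zeta\in C_c^\infty(B)$ with $0\le\zeta\le1$, $\zeta=1$ on $B'$ and $r|\nabla\zeta|+r^2|\Delta\zeta|\le C$. Integrating Bochner's formula against $\zeta^2$ gives, for $u$ smooth in $B$,
\begin{equation}\label{cacc}
\fint_{B'}|\nabla^2u|^2\le C\fint_B\big(|\Delta u|^2+r^{-2}|\nabla u|^2\big).
\end{equation}

The next two lemmas are well known in $\rr^n$; see \cite{BG} and \cite{DM} respectively. We include the proofs, which carry over to our setting.

\begin{lemma}\label{L1}
Suppose that $w\in W_0^{1,2}(B)$ and that $\Delta w$ is a measure of total variation at most $m|B|$ in $B$. Then $\fint_B\big(|w|+r|\nabla w|\big)\le Cr^2m$.
\end{lemma}

\begin{proof}
We may assume that $r=m=1$. The truncation $w_k=\max(-k,\min(w,k))$ is a $W^{1,2}$ limit of test functions bounded by $k$, so $\fint_B|\nabla w_k|^2\le k$. By \eqref{sob}, $|\{|w|\ge k\}|\le Ck^{-\chi}|B|$. Hence $|\{|\nabla w|>t\}|\le(Ck^{-\chi}+kt^{-2})|B|$, which for $k=t^{2/(1+\chi)}$ is at most $Ct^{-2\chi/(1+\chi)}|B|$. Since $\chi>1$, both bounds are integrable at infinity.
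\end{proof}

Let $u$ be smooth near $\overline B$. Its \emph{harmonic replacement} in $B$ is the harmonic function $h$ with $u-h\in W^{1,2}_0(B)$. By Lemma~\ref{L1} and \eqref{sob},
\begin{equation}\label{repl}
\fint_B\big(|u-h|+r|\nabla(u-h)|\big)\le Cr^2\fint_B|\Delta u|,\qquad\fint_B|\nabla(u-h)|^2\le Cr^2\fint_B|\Delta u|^2 .
\end{equation}

\begin{lemma}\label{pot}
Let $u$ be smooth near $\overline B$. Set $B^j=B_{2^{-j}r}(x)$ and $e_j=2^{-j}r\fint_{B^j}|\Delta u|$. Then
\[
|\nabla u|(x)\le\sup_{0<s\le r}\fint_{B_s(x)}|\nabla u|\le C\fint_B|\nabla u|+C\sum_{j\ge0}e_j .
\]
\end{lemma}

\begin{proof}
Let $h_j$ be the harmonic replacement of $u$ in $B^j$. By \eqref{mv} and \eqref{repl},
\begin{equation}\label{incr}
\sup_{B^1}|\nabla h_0|\le C\fint_B|\nabla u|+Ce_0,\qquad\sup_{B^{j+2}}|\nabla(h_{j+1}-h_j)|\le Ce_j .
\end{equation}
Add these inequalities and note that $\fint_{B^{k+1}}|\nabla u|\le Ce_k+\sup_{B^{k+1}}|\nabla h_k|$. Non-dyadic radii are handled by doubling.
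\end{proof}

\section{Hessian estimates: harmonic functions on almost Euclidean balls}\label{s: harmonic}

In this section $o\in M$ is fixed, $B_t=B_t(o)$, and constants depend only on $n$. For $\theta$ and $\eta$ in $(0,1/2)$ consider the hypothesis
\begin{equation}\label{H}
\ric\ge-\theta\qquad\text{and}\qquad\big|\{y\in B_2:\delta(y,100)>\theta\}\big|\le\eta\,|B_2| .
\end{equation}
It implies that $c\le|B_1|\le|B_{20}|\le C$. We introduce the nonnegative quadratic form
\[
Q(f):=|\nabla^2f|^2+\ric(\nabla f,\nabla f)+2\theta|\nabla f|^2\ \ge\ |\nabla^2f|^2 .
\]
Every eigenvalue $\kappa$ of $\ric$ satisfies $|\kappa|\le\kappa+2\theta$. So, if $h$ and $h'$ are harmonic, Bochner's formula gives
\begin{equation}\label{Q1}
|\Delta\ip{h}{h'}|\le2\,Q(h)^{1/2}Q(h')^{1/2}.
\end{equation}
Moreover $\frac12\Delta|\nabla h|^2=Q(h)-2\theta|\nabla h|^2$. Integrating against a cut-off function and using \eqref{mv}, we find that
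\begin{equation}\label{Q2}
\fint_{B_{t-1}}Q(h)\le C\Big(\fint_{B_t}|\nabla h|\Big)^2\qquad\text{if $h$ is harmonic in }B_t,\quad2\le t\le20 .
\end{equation}
These two inequalities use only the Ricci bound. For a map $\vp=(\vp^1,\dots,\vp^n)$ we denote by $G$ the Gram matrix $G^{ij}=\ip{\vp^i}{\vp^j}$.

The following lemma is a version, in terms of volumes, of the sharp splitting theorem of Cheeger, Jiang and Naber \cite{CJN}. The regularisation of the squared distance in its proof comes from \cite{CC1}. What matters is that the bound is linear in $\theta$.

\begin{lemma}\label{split}
There exist $\theta_0$ and $\eta$ in $(0,1/2)$, depending only on $n$, with the following property. If \eqref{H} holds with $\theta\le\theta_0$, then there is a harmonic map $\vp:B_{17}\to\rr^n$ such that
\[
|\nabla\vp|\le C,\qquad\fint_{B_{17}}\Big(\sum_iQ(\vp^i)+|G-I|^2\Big)\le C\theta .
\]
\end{lemma}

\begin{proof}
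Let $S=\{y\in B_2:\delta(y,100)\le\theta\}$. Fix $y\in S$, and set $R=100$, $\varrho=d(y,\cdot)^2/2$ and $V(s)=|B_s(y)|$. By Laplacian comparison, $\nu=(n+C\theta)\operatorname{vol}-\Delta\varrho$ is a nonnegative measure on $B_{R+1}(y)$. We test it with $\psi=(R^2/2-\varrho)_+$. Since
\[
\int\psi=\int_0^RsV(s)\,ds,\qquad-\int\ip{\psi}{\varrho}=R^2V(R)-2\int_0^RsV(s)\,ds,
\]
the inequalities $V(s)\le(1+C\theta)\omega_ns^n$ and $V(R)\ge(1-\theta)\omega_nR^n$ yield
\[
\nu(B_{20})\le\int\psi\,d\nu=(n+2+C\theta)\int_0^RsV(s)\,ds-R^2V(R)\le C\theta .
\]
Let $b$ solve $\Delta b=n$ in $B_{20}$, with $b-\varrho\in W^{1,2}_0(B_{20})$. By Lemma~\ref{L1},
\begin{equation}\label{b}
\fint_{B_{20}}\big(|b-\varrho|+|\nabla(b-\varrho)|\big)\le C\theta ,
\end{equation}
and then $|\nabla b|\le C$ on $B_{18}$ by Lemma~\ref{pot}. As $\frac12|\nabla\varrho|^2=\varrho$ almost everywhere, it follows that $\fint_{B_{18}}\big|\frac12|\nabla b|^2-b\big|\le C\theta$. We integrate the identity
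\[
\Delta\big(\tfrac12|\nabla b|^2-b\big)=|\nabla^2b-g|^2+\ric(\nabla b,\nabla b)
\]
against a cut-off function, and obtain
\begin{equation}\label{b2}
\fint_{B_{17}}\big(|\nabla^2b-g|^2+\ric(\nabla b,\nabla b)+2\theta|\nabla b|^2\big)\le C\theta .
\end{equation}

Next we choose $n+1$ points $y$. Let $\e=\e(n)$ be small. By Colding's theorem \cite{Co}, a ball with almost nonnegative Ricci curvature and almost Euclidean volume is Gromov--Hausdorff close to the Euclidean ball. So, if $\theta_0$ is small, there is a map $F:B_3\to\rr^n$ with $F(o)=0$ which distorts distances by at most $\e$, and whose image is $\e$-dense in the Euclidean ball of radius $2$. If $\eta$ is small, then by doubling every ball of radius $\e$ contained in $B_2$ meets $S$. Hence there are $y_0,\dots,y_n\in S$ such that $F(y_0)$ is within $3\e$ of the origin and $F(y_i)$ is within $3\e$ of the $i$-th vector of the standard basis.

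Let $\varrho_i$ and $b_i$ be the corresponding functions. The functions $z^i=b_0-b_i$ are harmonic with bounded gradient in $B_{17}$, and $\fint_{B_{17}}Q(z^i)\le C\theta$ by \eqref{b2}. On $B_2$ we have $|\varrho_0-\varrho_i-F^i+\frac12|\le C\e$. Thus, for each unit vector $\xi$, the $C$-Lipschitz function $\sum_i\xi_i(\varrho_0-\varrho_i)$ has oscillation at least $1$ on $B_2$. Its mean oscillation on $B_{17}$ is then at least $c$. By the Poincar\'e inequality and \eqref{b},
\[
\fint_{B_{17}}|\nabla(\xi\cdot z)|\ge c-C\theta\ge c/2,
\]
provided that $\theta_0$ is small. Therefore the matrix $P^{ij}=\fint_{B_{17}}\ip{z^i}{z^j}$ satisfies $cI\le P\le CI$. Set $\vp=P^{-1/2}z$. Its Gram matrix has average $I$, and $|\nabla G|\le C|\nabla^2\vp|$. The $L^2$ Poincar\'e inequality gives the remaining estimate.
\end{proof}

From now on $\theta_0$ and $\eta$ are as in Lemma~\ref{split}. We come to the central estimate of the paper.

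\begin{proposition}\label{key}
There exists $C_0=C_0(n)$ with the following property. Suppose that \eqref{H} holds with $\theta\le\theta_0$. Let $h$ be harmonic in $B_{16}$, and set $\lambda=\fint_{B_{15}}|\nabla^2h|$ and $a=\fint_{B_{16}}|\nabla h|$. Then
\[
\fint_{B_1}\big(|\nabla^2h|-C_0\lambda\big)_+\le C\big(\sqrt\theta\,\lambda+\theta a\big).
\]
\end{proposition}

\begin{proof}
Set $L=\lambda+\sqrt\theta\,a$, so that the right hand side is $C\sqrt\theta L$. Let $\vp$ be given by Lemma~\ref{split} and let $Z=\{|G-I|>1/2\}\subset B_{17}$. Then $|Z|\le C\theta$, and outside $Z$ the vectors $\nabla\vp^i$ form a uniformly nondegenerate frame. By \eqref{mv}, $|\nabla h|\le Ca$ on $B_{15}$.

\smallskip
\emph{Step 1: we show that $\fint_{B_{14}}Q(h)\le CL^2$.} The functions $f^i=\ip{h}{\vp^i}$ satisfy $\fint_{B_{15}}|\nabla f^i|\le CL$. Let $\ell_i=\fint_{B_{15}}f^i$, so that $|\ell|\le Ca$, and let $h'=h-\ell\cdot\vp$. By the Poincar\'e inequality,
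\[
\ip{h'}{\vp^i}=(f^i-\ell_i)-\sum_j\ell_j(G-I)^{ij}
\]
has $L^1(B_{15})$ norm at most $CL$. Since $\int_{Z\cap B_{15}}|\nabla h'|\le C\theta a$, we get $\fint_{B_{15}}|\nabla h'|\le CL$. The claim follows from \eqref{Q2}, because $Q(h)\le2Q(h')+2Q(\ell\cdot\vp)$.

\smallskip
\emph{Step 2: the components of $\nabla^2h$ are almost harmonic.} By \eqref{Q1} and Step 1,
\[
\fint_{B_{14}}|\Delta f^i|\le C\sqrt\theta L,\qquad\fint_{B_{14}}|\Delta G^{ij}|\le C\theta .
\]
Let $\hat f^i$ and $\hat G^{ij}$ be the harmonic replacements of $f^i$ and $G^{ij}$ in $B_{14}$. By \eqref{repl},
\begin{equation}\label{hat1}
\fint_{B_{14}}|\nabla(f^i-\hat f^i)|\le C\sqrt\theta L,\qquad\fint_{B_{14}}|\nabla(G^{ij}-\hat G^{ij})|\le C\theta .
\end{equation}
In particular $\fint_{B_{14}}|\nabla\hat f^i|\le CL$ and $\fint_{B_{14}}|\nabla\hat G^{ij}|\le C\sqrt\theta$, so that \eqref{Q2} gives
\begin{equation}\label{hat2}
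\fint_{B_{13}}Q(\hat f^i)\le CL^2,\qquad\fint_{B_{13}}Q(\hat G^{ij})\le C\theta .
\end{equation}
Now we use the Koszul identity
\[
T^{ij}:=2\nabla^2h(\nabla\vp^i,\nabla\vp^j)=\ip{\vp^i}{f^j}+\ip{\vp^j}{f^i}-\ip{h}{G^{ij}} .
\]
Let $\hat T^{ij}$ be the right hand side with $f$ and $G$ replaced by $\hat f$ and $\hat G$. By \eqref{hat1},
\[
\fint_{B_{13}}|T^{ij}-\hat T^{ij}|\le C\big(\sqrt\theta L+\theta a\big)\le C\sqrt\theta L .
\]
Each term of $\hat T^{ij}$ is the scalar product of the gradients of two harmonic functions. Hence \eqref{Q1}, \eqref{hat2} and Step 1 give $\fint_{B_{13}}|\Delta\hat T^{ij}|\le C\sqrt\theta L$. If $U^{ij}$ is the harmonic replacement of $\hat T^{ij}$ in $B_{13}$, we conclude from \eqref{repl} that
\begin{equation}\label{TU}
\fint_{B_{13}}|T-U|\le C\sqrt\theta L .
\end{equation}

\smallskip
\emph{Step 3: conclusion.} Since $|T|\le C|\nabla^2h|$, \eqref{mv} and \eqref{TU} imply that $\sup_{B_1}|U|\le C\lambda+C\sqrt\theta L$. Thus on $B_1\setminus Z$
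\[
|\nabla^2h|\le C|T|\le C_0\lambda+C\sqrt\theta L+C|T-U| .
\]
On the other hand, $\int_{Z\cap B_1}|\nabla^2h|\le C|Z|^{1/2}L\le C\sqrt\theta L$ by Step 1. These two estimates and \eqref{TU} prove the proposition.
\end{proof}

\section{Weighted Calder\'on--Zygmund inequalities}\label{s: weighted}

Here we prove Theorem~\ref{A}. Given a smooth function $u$, we write
\[
f=|\nabla^2u|,\qquad\Phi=|\Delta u|+(1+\cD)|\nabla u| .
\]
The first step is an inequality valid on every small ball, whatever its volume.

\begin{proposition}\label{one}
There exists $C_1=C_1(n,K)\ge1$ and, for each $\e>0$, a constant $C_\e=C_\e(n,K)$ such that for all $o\in M$ and $0<r\le1/100$
\begin{equation}\label{onescale}
\fint_{B_r(o)}\Big(f-C_1\fint_{B_{16r}(o)}f\Big)_+\le\e\fint_{B_{16r}(o)}f+C_\e\Big(\fint_{B_{16r}(o)}\Phi^2\Big)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Balls are centred at $o$ unless otherwise specified. Set $\lambda=\fint_{B_{16r}}f$, $N=(\fint_{B_{16r}}\Phi^2)^{1/2}$ and
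\[
\beta(y)=\delta(y,100r)+Kr^2\le Cr\big(1+\cD(y)\big).
\]
Let $\theta$ be the least number such that $|B_{2r}\cap\{\beta>\theta\}|\le\eta|B_{2r}|$. Then $\theta\ge Kr^2$, and the set $E=B_{2r}\cap\{\beta\ge\theta\}$ has volume at least $\eta|B_{2r}|$. Let $\theta_1\le\theta_0$ be a positive number, to be chosen in terms of $\e$.

\smallskip
\emph{Case $\theta\le\theta_1$.} The metric $r^{-2}g$ satisfies \eqref{H}. Let $h$ be the harmonic replacement of $u$ in $B_{16r}$. By \eqref{repl} and \eqref{cacc},
\[
r^{-2}\fint_{B_{16r}}|\nabla(u-h)|^2+\fint_{B_{15r}}|\nabla^2(u-h)|^2\le CN^2 .
\]
Hence Proposition~\ref{key}, applied to $h$ and scaled back, gives
\[
\fint_{B_r}(f-C_1\lambda)_+\le CN+C\sqrt\theta\,\lambda+C\,\frac\theta r\fint_{B_{16r}}|\nabla u|
\]
for a suitable $C_1$. By the Poincar\'e inequality for $|\nabla u|$ and the definition of $E$,
\[
\frac\theta r\fint_{B_{16r}}|\nabla u|\le\frac\theta r\fint_E|\nabla u|+C\theta\lambda\le CN+C\theta\lambda .
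\]
This proves \eqref{onescale}, if $\theta_1$ is chosen so that $C\sqrt{\theta_1}\le\e$.

\smallskip
\emph{Case $\theta>\theta_1$.} We claim that $r(1+\cD)\ge c(n,K,\theta_1)$ on $B_{2r}$. It is enough to prove this for $r$ small in terms of $n$, $K$ and $\theta_1$. Then any $y\in E$ has $\delta(y,100r)\ge\theta_1/2$. Fix $R\ge100$ with $(1-\theta_1/2)(1+4/R)^n\le1-\theta_1/3$. For $r$ small we have $(R+4)r\le1$, and for every $z\in B_{2r}$ volume comparison gives
\[
|B_{Rr}(z)|\le|B_{(R+4)r}(y)|\le(1+CR^2r^2)\Big(1-\frac{\theta_1}2\Big)\omega_n(R+4)^nr^n\le\Big(1-\frac{\theta_1}4\Big)\omega_n(Rr)^n .
\]
So $r\cD(z)\ge\theta_1/(4R)$, and the claim follows. By the claim and \eqref{cacc}, $\fint_{B_r}f\le C_\e N$, which implies \eqref{onescale}.
\end{proof}

The passage from \eqref{onescale} to an $L^p$ estimate is a level set argument of the kind used by Caffarelli and Peral \cite{CP}.

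\begin{proof}[Proof (of Theorem~\ref{A})]
For $p\le2$, \ref{CZ} itself holds \cite{CCT}. Let $p>2$ and $u\in C_c^\infty(M)$, and set $\Psi=\cM(\Phi^2)^{1/2}$. For $t>0$ and a small $\gamma>0$ consider
\[
E_t=\{f>t\}\cap\{\Psi\le\gamma t\}.
\]
Let $x\in E_t$. By \eqref{cacc}, $\fint_{B_s(x)}f\le C\gamma t<t$ for $1/500\le s\le1$. This average is continuous in $s$ and tends to $f(x)>t$ as $s\to0$. So there is $s_x<1/500$ such that the average equals $t$ for $s=s_x$, and is at most $t$ for $s_x\le s\le1$.

Among the balls $B_{s_x}(x)$ choose disjoint ones $B^i$ such that the balls $5B^i$ cover $E_t$. Since $f$ has average $t$ on $B^i$, we have $t|B^i|\le2\int_{B^i\cap\{f>t/2\}}f$. Applying \eqref{onescale} to each $5B^i$, we get
\[
\int_{E_t}(f-C_1t)_+\le(\e+C_\e\gamma)\,t\sum_i|5B^i|\le C(\e+C_\e\gamma)\int_{\{f>t/2\}}f .
\]
As $C_1\ge1$, it follows that
\[
\int_M(f-C_1t)_+\le C(\e+C_\e\gamma)\int_{\{f>t/2\}}f+\int_{\{\Psi>\gamma t\}}f .
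\]
Multiply by $(p-1)t^{p-2}$ and integrate over $(0,\infty)$:
\[
\frac{C_1^{1-p}}p\int_Mf^p\le2^{p-1}C(\e+C_\e\gamma)\int_Mf^p+\gamma^{1-p}\int_Mf\,\Psi^{p-1}.
\]
Choose first $\e$ and then $\gamma$ so small that the first term on the right is absorbed. H\"older's inequality and the boundedness of $\cM$ on $L^{p/2}$ give $\|f\|_p\le C\|\Psi\|_p\le C\|\Phi\|_p$. It remains to use the gradient estimate
\begin{equation}\label{GE}
\|\nabla u\|_p\le C\,\big[\|u\|_p+\|\Delta u\|_p\big],
\end{equation}
which holds for $1<p<\infty$ under a lower Ricci bound; see \cite{CTT} or \cite[Theorem~A]{MMPV}.
\end{proof}

\section{Calder\'on--Zygmund inequalities: integral bounds on the deficit}\label{s: integral}

This section contains the proof of Theorem~\ref{B}. For $\sigma>0$ set
\[
I_\sigma f(x)=\sum_{j\ge0}2^{-j\sigma}\fint_{B_{2^{-j}}(x)}|f| .
\]
We need the following form of the Fefferman--Phong inequality \cite{Fe}.

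\begin{lemma}\label{FP}
Let $1<p<q<\infty$. Suppose that $W\ge0$ and that $r^\sigma(\fint_{B_r(x)}W^q)^{1/q}\le A$ for all $x\in M$ and $r\le1$. Then $\|W\,I_\sigma f\|_p\le CA\|f\|_p$.
\end{lemma}

\begin{proof}
By doubling, the hypothesis extends to $r\le2$, with $CA$ in place of $A$. Let $\Omega_t$ be the set of points $x$ at which one of the averages defining $I_\sigma f(x)$ exceeds $t$, and let $r_t(x)$ be the largest radius for which this happens. Then $I_\sigma f\le C\int_0^\infty1_{\Omega_t}\,r_t^\sigma\,dt$.

Going through the radii in decreasing order, select a maximal disjoint family $\{B^i\}$ among the balls $B_{r_t(x)}(x)$, $x\in\Omega_t$. Every $x\in\Omega_t$ lies in $2B^i$ for some $B^i$ of radius $r_i\ge r_t(x)$. Moreover $B^i\subset\{\cM f>t\}$. Let $\phi\ge0$ and $\phi^*=\cM(\phi^{q'})^{1/q'}$. By H\"older's inequality,
\[
\int_{\Omega_t}\phi Wr_t^\sigma\le\sum_ir_i^\sigma\int_{2B^i}\phi W\le CA\sum_i|B^i|\Big(\fint_{2B^i}\phi^{q'}\Big)^{1/q'}\le CA\int_{\{\cM f>t\}}\phi^* .
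\]
Integrating in $t$ and using that $q'<p'$, we obtain
\[
\int_M\phi\,W\,I_\sigma f\le CA\int_M\phi^*\,\cM f\le CA\|\phi\|_{p'}\|f\|_p .
\]
The lemma follows by duality.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{B}\,{\rm(i)})]
Let $F=|\nabla u|+|\Delta u|$. By Lemma~\ref{pot}, $|\nabla u|\le CI_1F$. If $p<q$, Lemma~\ref{FP} gives $\|\cD\,\nabla u\|_p\le C[\cD]_q\|F\|_p$. If $p=q>n$, then $I_1F(x)\le C(\fint_{B_1(x)}F^p)^{1/p}$ by H\"older's inequality and volume comparison, and the same bound follows from Fubini's theorem. We conclude by Theorem~\ref{A} and \eqref{GE}.
\end{proof}

For the converse we have to bound volumes from below in terms of harmonic maps. The next lemma is a one-sided variant of an estimate in \cite{BMS}.

\begin{lemma}\label{vol}
Let $\lambda\ge1$ and let $\vp:B_{1/\lambda}(y)\to\rr^n$ be harmonic. Suppose that $G(y)=I$ and that $\fint_{B_s(y)}|\nabla G|\le\lambda$ for all $s\le1/\lambda$. Then $\cD(y)\le C\lambda$.
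\end{lemma}

\begin{proof}
Assume that $\vp(y)=0$, and let $s\le1/(2\lambda)$. By \eqref{tele}, $\fint_{B_{2s}(y)}|G-I|\le C\lambda s$. For a unit vector $\xi$, Bochner's formula shows that $w=(|\nabla(\xi\cdot\vp)|^2-1)_++s^2$ satisfies $\Delta w\ge-2Ks^{-2}w$ weakly. By the mean value inequality, $G\le(1+C\lambda s)I$ on $B_s(y)$. Hence the vector field $X=\sum_i\vp^i\nabla\vp^i$ satisfies $|X|\le(1+C\lambda s)s$ there, while $\operatorname{div}X=\operatorname{tr}G$.

Let $V(s)=|B_s(y)|$, a locally Lipschitz function. Integration by parts against radial cut-off functions gives, for almost every $s$,
\[
(n-C\lambda s)V(s)\le\int_{B_s(y)}\operatorname{div}X\le(1+C\lambda s)\,s\,V'(s).
\]
So $\big(\log(V(s)/s^n)\big)'\ge-C\lambda$, and $\delta(y,s)\le C\lambda s$ for $s\le1/(2\lambda)$. For larger $s$ use that $\delta\le1$.
\end{proof}

Harmonic maps are provided by the canonical Reifenberg theorem \cite[Theorem~7.10]{CJN}: for each $\e>0$ there is $\kappa>0$ such that, if $\ric\ge-\kappa$ and $B_4(o)$ is $\kappa$-close to the Euclidean ball in the Gromov--Hausdorff sense, then some harmonic map $\vp:B_1(o)\to\rr^n$ satisfies
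\[
(1-\e)\,d(x,y)^{1+\e}\le|\vp(x)-\vp(y)|\le(1+\e)\,d(x,y)\qquad\forall x,y\in B_1(o).
\]

\begin{remark}\label{red}
Assume \eqref{AE} and fix $0<\e<1/2$. By this theorem and Colding's, there is $r_0\in(0,1]$ with the following property. For every $o\in M$ and $r\le r_0$, in the metric $r^{-2}g$ there is a harmonic $2$-Lipschitz map $\vp:B_{10}(o)\to\rr^n$ with $\vp(o)=0$ and $|\vp(x)-\vp(y)|\ge d(x,y)^{1+\e}/10$.

Let $y\in B_1(o)$, $s\le1$ and $|\xi|=1$. By invariance of domain, $\vp(B_{s/2}(y))$ contains the Euclidean ball of radius $cs^{1+\e}$ about $\vp(y)$. So $|\nabla(\xi\cdot\vp)|\ge cs^\e$ somewhere in $B_{s/2}(y)$, and by \eqref{mv} the same bound holds for its average on $B_s(y)$. Then \eqref{tele} gives
\begin{equation}\label{nondeg}
|\nabla(\xi\cdot\vp)|(y)\ge cs^\e-C\sum_{j\ge0}2^{-j}s\fint_{B_{2^{-j}s}(y)}|\nabla^2\vp| .
\end{equation}

Finally, $r\cD_g\le1+\cD_{r^{-2}g}$, and a ball with radius in $[r_0,1]$ is covered by boundedly many balls of radius $r_0$. Thus, to prove that $[\cD]_q<\infty$, it suffices to bound $\fint_{B_1(o)}\cD^q$ uniformly in these rescaled metrics. We are free to decrease $r_0$.
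\end{remark}

\begin{proof}[Proof (of Theorem~\ref{B}\,{\rm(ii)})]
We work in the rescaled metric of Remark~\ref{red}, where \ref{CZ} holds with the same constant. Applying it to $\zeta\vp^i$, with $\zeta$ a cut-off function as in Section~\ref{s: local}, we get $\fint_{B_3(o)}|\nabla^2\vp|^p\le C$. Therefore
\[
\Lambda(y):=1+\sup_{s\le1}\fint_{B_s(y)}|\nabla^2\vp|\qquad\text{satisfies}\qquad\fint_{B_1(o)}\Lambda^p\le C .
\]
Fix $y\in B_1(o)$, and let $\mu=\min_{|\xi|=1}|\nabla(\xi\cdot\vp)|(y)\le2$. By \eqref{nondeg}, $\mu\ge cs^\e-Cs\Lambda(y)$. Choosing $s^{1-\e}$ to be a small multiple of $1/\Lambda(y)$, we find that $\mu\ge c\Lambda(y)^{-\e/(1-\e)}$.

Set $\tilde\vp=G(y)^{-1/2}\vp$ and $\lambda=2\Lambda(y)/\mu$. The averages of $|\nabla^2\tilde\vp|$ on the balls $B_s(y)$, $s\le1$, are at most $\lambda$. By \eqref{tele} and \eqref{mv}, $|\nabla\tilde\vp|\le C$ on $B_{1/(2\lambda)}(y)$. Hence Lemma~\ref{vol} applies to $\tilde\vp$, with $C\lambda$ in place of $\lambda$, and
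\[
\cD(y)\le C\Lambda(y)/\mu\le C\Lambda(y)^{1/(1-\e)} .
\]
This proves that $[\cD]_q<\infty$ for $q\le(1-\e)p$, and $\e$ is arbitrary.

If $p>n$, take $\e<1-n/p$. By H\"older's inequality the sum in \eqref{nondeg} is at most $Cs^{1-n/p}$. A small fixed value of $s$ gives $\mu\ge c$. So $\cD\le C\Lambda$ on $B_1(o)$, and $[\cD]_p<\infty$.
\end{proof}

\section{Calder\'on--Zygmund inequalities: pointwise bounds on the deficit}\label{s: pointwise}

\begin{proof}[Proof (of Theorem~\ref{C})]
By Theorem~\ref{B}\,(i) it suffices to show that $[\cD]_q<\infty$ for $q<p_\alpha$. We work in the rescaled metric of Remark~\ref{red}, with $\e=\alpha/2$. Fix $y\in B_1(o)$ and let $m(s)=\sum_i\fint_{B_s(y)}|\nabla^2\vp^i|$.

Let $0<\theta_1\le\theta_0$. If $r_0$ is small in terms of $\theta_1$, $A$, $\alpha$ and $K$, then for each $s\le1$ the ball $B_{s/15}(y)$, rescaled to unit size, satisfies \eqref{H} with $\theta=\theta_1s^\alpha$. Since $|\nabla\vp^i|\le2$, Proposition~\ref{key} yields, for $0<\tau\le1/15$,
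\[
m(\tau s)\le C_0\,m(s)+C\tau^{-n}\big(\sqrt{\theta_1}\,m(s)+s^{\alpha-1}\big).
\]
Choose $\tau$ with $(C_0+1)\tau^{1-\alpha}\le1/2$, and then $\theta_1$ with $C\tau^{-n}\sqrt{\theta_1}\le1$. We obtain
\[
(\tau s)^{1-\alpha}m(\tau s)\le\tfrac12\,s^{1-\alpha}m(s)+C .
\]
As $m(1)\le C$ by \eqref{cacc}, iteration and doubling give
\begin{equation}\label{morrey}
m(s)\le Cs^{\alpha-1}\qquad\forall s\le1 .
\end{equation}
In particular the sum in \eqref{nondeg} is at most $Cs^\alpha$, whence $G(y)\ge cI$.

Now set $N(y)=1+\sup_{s\le1}\fint_{B_s(y)}|\Delta G|$. For every $t\le1$ we have
\[
\sup_{s\le1}\fint_{B_s(y)}|\nabla G|\le C\big(t^{\alpha-1}+tN(y)\big).
\]
Indeed, for $s\ge t$ this follows from \eqref{morrey}, and for $s<t$ from \eqref{morrey} and Lemma~\ref{pot}, applied to $G^{ij}$ on $B_t(y)$. Take $t=N(y)^{-1/(2-\alpha)}$ and apply Lemma~\ref{vol} to $G(y)^{-1/2}\vp$. The result is
\[
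\cD(y)\le CN(y)^{1/p_\alpha}\qquad\forall y\in B_1(o).
\]
By \eqref{Q1} and \eqref{Q2}, $\fint_{B_2(o)}|\Delta G|\le C$. Hence $N$ is bounded in weak $L^1(B_1(o))$, and $\fint_{B_1(o)}\cD^q\le C$ for every $q<p_\alpha$.
\end{proof}

\section{Calder\'on--Zygmund inequalities: two-sided Ricci bounds}\label{s: two}

In this section $M$ is as in Theorem~\ref{D}. Let $r_h(x)$ be the minimum of $1$ and the $C^1$ harmonic radius at $x$, as defined in \cite{CN}. Reading volumes in a harmonic chart, after a linear change of variables, we see that
\begin{equation}\label{Drh}
\cD(x)\le C/r_h(x).
\end{equation}
We use the following two results of Cheeger and Naber \cite[Section~1]{CN}. First, the singular set of a pointed Gromov--Hausdorff limit of such manifolds has Hausdorff dimension at most $n-4$. Second, $|B_1(x)\cap\{r_h\le s\}|\le C(n,K,v,q)\,s^q$ for every $q<4$. By volume comparison the latter also applies to $r^{-2}g$ for $r\le1$, so that
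\begin{equation}\label{CN}
r^q\fint_{B_r(x)}r_h^{-q}\le C\qquad\forall x\in M,\quad0<r\le1,\quad0<q<4 .
\end{equation}

In dimension four we exploit the fact that gradients are small where $\cD$ is large. That gradients of harmonic functions vanish at sharp cone points was observed in \cite{DZ}; we need the almost optimal rate.

\begin{lemma}\label{decay}
Let $n=4$ and $0<\sigma<1$. If $t\le1$ and $h$ is harmonic in $B_t(x)$, then
\[
|\nabla h|(x)\le C\Big(\frac{r_h(x)}t\Big)^{1-\sigma}\sup_{B_t(x)}|\nabla h| .
\]
\end{lemma}

\begin{proof}
Let $\Theta(s)\in(0,1]$ be the Bishop--Gromov ratio of $B_s(x)$, a non-increasing function of $s$. We claim that there are $\tau$ and $\e$ in $(0,1/4)$, depending only on $\sigma$, $K$ and $v$, such that the conditions
\begin{equation}\label{good}
r_h(x)/\e\le s\le\e,\qquad\Theta(\e s)-\Theta(s/\e)\le\e
\end{equation}
imply that $\sup_{B_{\tau s}(x)}|\nabla h|\le\tau^{1-\sigma}\sup_{B_s(x)}|\nabla h|$ for every $h$ harmonic in $B_s(x)$.

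Fix $\tau$, and suppose that there are counterexamples $(M_k,x_k,s_k,h_k)$ with $\e_k\to0$. Rescale so that $s_k=1$, $h_k(x_k)=0$ and $\sup_{B_1(x_k)}|\nabla h_k|=1$. The manifolds are non-collapsed and their Ricci tensors tend to zero. Almost volume cones are almost metric cones \cite{CC1,CC2}, so a subsequence converges to a metric cone over a connected space $Y$, with $x_k$ converging to the vertex. The singular set of the cone is dilation invariant and zero dimensional, so it is contained in the vertex. Elsewhere the convergence is $C^1$ and the limit is smooth and Ricci flat \cite{An,CC2}. Thus $Y$ is a closed $3$-manifold with $\ric_Y=2g_Y$, that is, $Y=S^3/\Gamma$ with $\Gamma$ acting freely. Since the harmonic radius at $x_k$ tends to $0$, the $\e$-regularity theorem of \cite{An} shows that $\Gamma$ is nontrivial.

A subsequence of $h_k$ converges locally uniformly to a $1$-Lipschitz function which is harmonic away from the vertex. Its lift $h_\infty$ to the unit ball of $\rr^4$ is harmonic, the singularity being removable. The vector $\nabla h_\infty(0)$ is fixed by $\Gamma$, so it vanishes. Hence $|h_\infty(z)|\le C|z|^2$ for $|z|\le1/2$, with $C$ absolute. By \eqref{mv} on $B_{2\tau}(x_k)$, we get $\sup_{B_\tau(x_k)}|\nabla h_k|\le C_2\tau$ for large $k$, with $C_2$ absolute. This is a contradiction if $C_2\tau^\sigma<1$, and the claim is proved.

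Now consider those scales $s=\tau^jt$, $j\ge0$, which are at least $r_h(x)$. The intervals $[\e s,s/\e]$ have bounded overlap and $\Theta$ has total variation at most $1$. So \eqref{good} fails for a bounded number of these scales only. Applying the claim at all the others proves the lemma.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{D})]
By \eqref{Drh} and \eqref{CN}, $[\cD]_q\le C$ for every $q<4$. The first assertion follows from Theorem~\ref{B}\,(i).

Let $n=4$, $1<p<\infty$ and $\sigma=1/p$. Given $u\in C_c^\infty(M)$ and $x\in M$, let $B^j$, $e_j$ and $h_j$ be as in Lemma~\ref{pot} and its proof, with $r=1$. That lemma, applied to $u-h_j$ on $B^{j+1}$, and \eqref{repl} show that $|\nabla(u-h_j)|(x)\le C\sum_{i\ge j}e_i\to0$. Hence, by \eqref{incr} and Lemma~\ref{decay},
\[
|\nabla u|(x)\le|\nabla h_0|(x)+\sum_{j\ge0}|\nabla(h_{j+1}-h_j)|(x)\le Cr_h(x)^{1-\sigma}\Big(\fint_{B_1(x)}|\nabla u|+\sum_{j\ge0}2^{j(1-\sigma)}e_j\Big).
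\]
In view of \eqref{Drh}, this gives
\[
\cD\,|\nabla u|\le C\,r_h^{-\sigma}\,I_\sigma\big(|\nabla u|+|\Delta u|\big).
\]
By \eqref{CN} with exponent $2$, the weight $W=r_h^{-\sigma}$ satisfies the hypothesis of Lemma~\ref{FP} with $q=2p$. Therefore $\|\cD\,\nabla u\|_p\le C\big[\|\nabla u\|_p+\|\Delta u\|_p\big]$. We conclude by Theorem~\ref{A} and \eqref{GE}.
\end{proof}

\section{Calder\'on--Zygmund inequalities: collapsed manifolds}\label{s: covers}

\begin{proof}[Proof (of Theorem~\ref{E})]
By rescaling we may assume that $\rho=1$. Fix $o\in M$, let $\pi:\widetilde U\to B_9(o)$ be the universal cover, and let $\tilde o$ be a lift of $o$. If $\tilde y\in B_1(\tilde o)$ and $y=\pi(\tilde y)$, the inclusion $B_9(o)\subset B_{10}(y)$ lifts to a local isometry of the universal covers. It maps $B_r(\tilde y)$, $r\le1$, onto the ball which defines $\widetilde\delta(y,r)$. Hence the function $\cD$ of $\widetilde U$ is at most $W\circ\pi$ on $B_1(\tilde o)$.

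The proof of Proposition~\ref{one} takes place in the ball of radius $2$ about the centre, and all the results quoted in it are local. Since $B_8(\tilde o)$ is relatively compact in the non-compact manifold $\widetilde U$, inequality \eqref{onescale} holds for $u\circ\pi$ on balls centred at $\tilde o$.

To transfer it to $M$ we compare averages, as in \cite{KW}. Let $r\le1$ and let $m$ be the number of lifts of $o$ in $B_{2r}(\tilde o)$. The deck group acts isometrically and transitively on the fibres. So every point of $B_r(o)$ has at most $m$ lifts in $B_r(\tilde o)$ and at least $m$ lifts in $B_{3r}(\tilde o)$. In particular $|B_r(\tilde o)|\le m|B_r(o)|\le|B_{3r}(\tilde o)|\le C|B_r(\tilde o)|$. Thus, for $\phi\ge0$,
\[
C^{-1}\fint_{B_r(\tilde o)}\phi\circ\pi\le\fint_{B_r(o)}\phi\le C\fint_{B_{3r}(\tilde o)}\phi\circ\pi .
\]
Apply \eqref{onescale} on $B_{3r}(\tilde o)$, with $r\le1/300$, and use both of these inequalities. It follows that \eqref{onescale} holds on $M$ for such $r$, with $W$ in place of $\cD$, with $48$ in place of $16$, and with larger constants $C_1$ and $C_\e$. The proofs of Theorems~\ref{A} and~\ref{B}\,(i) use no other property of $\cD$, and they go through with $1/1500$ in place of $1/500$.
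\end{proof}

\section{Counterexamples to Calder\'on--Zygmund inequalities}\label{s: counterex}

We now prove Theorem~\ref{F}. The hypotheses and the failure of \ref{CZ} are preserved by taking the product with a flat torus, so it is enough to treat the lowest dimension in each case. As in \cite{HMRV,MMPV}, the examples are obtained by placing increasingly singular pieces along a divergent sequence.

\begin{proof}[Proof (of Theorem~\ref{F}\,{\rm(i)})]
Let $D_t\subset\rr^2$ be the Euclidean disc of radius $t$ about the origin; the subscript $e$ marks Euclidean operators. Let $\Sigma\subset D_{1/2}$ be a self-similar Cantor set carrying a probability measure $\mu$ such that discs of radius $r\le1$ centred on $\Sigma$ have measure comparable to $r^\alpha$. For $k\ge4$ let $\mu_k$ be the mollification of $\mu$ at scale $1/k$. Fix $\zeta\in C_c^\infty(D_3)$ with $\zeta=1$ on $D_2$, and set
\[
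w_k(z)=-\frac{\zeta(z)}{2\pi}\int\log|z-z'|\,d\mu_k(z').
\]
Since $\alpha<1$, the logarithmic potential of $\mu$ is $\alpha$-H\"older continuous. So the functions $w_k$ are bounded in $C^{0,\alpha}$. Moreover $-\Delta_ew_k=\mu_k$ on $D_2$, and $-\Delta_ew_k\ge-C$ everywhere. Let $w(z)=\sum_kw_k(z-(10k,0))$ and $g=e^{2w}dz^2$. This metric is complete, its curvature $-e^{-2w}\Delta_ew$ is bounded from below, and $\delta(x,r)\le Ar^\alpha$.

Let $u_k$ be the translate by $(10k,0)$ of $\zeta(z)z_1$. Then $\|u_k\|_p+\|\Delta u_k\|_p\le C$. The Hessian of $z_1$ has components $-\Gamma^1_{ij}$, with $\Gamma^1_{11}=\partial_1w$ and $\Gamma^1_{12}=\partial_2w$. Thus \ref{CZ} would imply that $\|\nabla_ew_k\|_{L^p(D_2)}\le C$.

The $k$-Lipschitz function $\psi_k=(2-k\operatorname{dist}_e(\cdot,\Sigma))_+$ is at least $1$ on the support of $\mu_k$, and its own support has area at most $Ck^{\alpha-2}$. Therefore
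\[
1\le\int\psi_k\,d\mu_k=\int\nabla_e\psi_k\cdot\nabla_ew_k\,dz\le Ck^{1-(2-\alpha)/p'}\,\|\nabla_ew_k\|_{L^p(D_2)} .
\]
If $p>p_\alpha$, then $p'<2-\alpha$, and letting $k\to\infty$ we reach a contradiction.
\end{proof}

The other two examples come from a scaling argument. Let $(N,g_N)$ be a manifold with a proper function $t\ge0$ and a harmonic function $h$ such that $\nabla^2h\not\equiv0$. Assume that, for large $t$ and $R$,
\begin{equation}\label{model}
|\nabla t|+t|\Delta t|\le C,\qquad|h|+t|\nabla h|\le Ct^\gamma,\qquad|\{t\le R\}|\le CR^d .
\end{equation}
Suppose that $M$ contains an isometric copy of $(\{t<2k\},k^{-2}g_N)$ for all large $k$. Let $u_k=\zeta(t/k)h$, where $\zeta\in C_c^\infty([0,2))$ equals $1$ on $[0,1]$. In terms of $g_N$, the inequality \ref{CZ} on $M$ gives
\[
0<c\le\|\nabla^2u_k\|_p\le C\big[k^{-2}\|u_k\|_p+\|\Delta u_k\|_p\big]\le Ck^{\gamma-2+d/p}.
\]
So \ref{CZ} fails whenever $\gamma+d/p<2$.

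\begin{proof}[Proof (of Theorem~\ref{F}\,{\rm(ii)})]
B\"ohm \cite{Bo1,Bo2} constructed a complete Ricci flat metric
\[
g_N=dt^2+a(t)^2g_{S^2}+b(t)^2g_{S^2},\qquad a(0)=0<b(0),
\]
on $N=\rr^3\times S^2$ which is asymptotic to the Ricci flat cone over $S^2\times S^2$. That is, $a(kt)/k$ and $b(kt)/k$ converge to $t/\sqrt3$ in $C^\infty_{\rm loc}(0,\infty)$ as $k\to\infty$.

Let $Y$ be a nonzero spherical harmonic of degree one on the second sphere. Let $\phi$ solve $(a^2b^2\phi')'=2a^2\phi$ with $\phi(0)=1$ and $\phi'(0)=0$. Then $h=\phi(t)Y$ is harmonic on $N$. The function $\phi$ is increasing and not affine, so $\nabla^2h\not\equiv0$. The function $\omega=t\phi'/\phi\ge0$ satisfies
\[
t\omega'=6-3\omega-\omega^2+o(1)(1+\omega)\qquad\text{as }t\to\infty,
\]
whence $\limsup\omega\le(\sqrt{33}-3)/2<11/8$. Thus \eqref{model} holds with $d=5$ and some $\gamma<11/8$, and $\gamma+d/p<2$ for $p\ge8$.

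In $\rr^5$ take a periodic sequence of disjoint copies $U_k$ of a tubular neighbourhood $\{z\in\rr^3:|z|<4\}\times S^2$ of a $2$-sphere. On the part $\{|z|\le2\}$ of $U_k$ put the metric $k^{-2}g_N$, with $t=k|z|$. On $\{2\le|z|\le3\}$ interpolate between this metric and the Euclidean one by a fixed cut-off function. The resulting metric is complete. It has bounded geometry outside the sets $\{|z|\le1\}$, which are Ricci flat and of bounded diameter. Hence it has bounded Ricci curvature, and it is non-collapsed by volume comparison.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{F}\,{\rm(iii)})]
Let $N=\rr^2\times S^2$ carry the Ricci flat Riemannian Schwarzschild metric
\[
g_N=V\,d\tau^2+V^{-1}dt^2+t^2g_{S^2},\qquad V=1-2/t,\quad t\ge2,\quad\tau\in\rr/8\pi\mathbb Z .
\]
With $Y$ as above, $h=(t-1)Y$ is harmonic and $|\nabla h|$ is not constant. Condition \eqref{model} holds with $\gamma=1$ and $d=3$, and $\gamma+d/p<2$ for $p>3$.

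On $\rr^3\times\rr/8\pi\mathbb Z$ consider a metric $dz^2+\ell(z)^2d\tau^2$, where $\log\ell$ has bounded first and second derivatives, and $\ell=1/k$ within distance $4$ of $z_k=(10k,0,0)$ for $k\ge3$. This metric has bounded curvature. Replace each region $\{|z-z_k|<3\}$ by $(\{t<3k\},k^{-2}g_N)$, with $t=k|z-z_k|$, and interpolate between $V$ and $1$ on $\{2k\le t\le3k\}$ by a fixed cut-off function of $t/k$. In these collars $V\to1$ smoothly in the variable $z$, and the curvature of a warped product with fibre a circle is unchanged when the circle is scaled by a constant. So the resulting complete manifold has bounded Ricci curvature.
\end{proof}

\end{document}
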